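\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Exact shear state of freely evolving granular gases of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-band shear state of a freely cooling dilute granular gas has been described analytically only just above the shear instability. Here it is obtained from the nonlinear Navier-Stokes equations without assuming small inhomogeneities. Every periodic unidirectional flow is shown to be self-similar. Provided that the shear mode is the first to become unstable, a symmetric two-band state exists if and only if the size $L$ of the system exceeds the critical size $L_c$, and it is unique. For large $L$ its cooling rate decreases as $L^{-5/3}$ and its ratio of total to thermal energy grows as $L^{4/3}$, whereas the near-threshold theory gives $L^{-2}$ and $L^{2}$. The density contrast grows exponentially with $L$. Close to $L_c$, the exact solution decides between two conflicting published values of the flow amplitude.
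\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A gas of inelastic hard disks or spheres left to itself loses energy in every collision. In a small container it does so uniformly, in the homogeneous cooling state (HCS) \cite{Ha83}. Above a critical size $L_c$, transverse velocity perturbations decay more slowly than the thermal velocity, and the HCS becomes unstable \cite{GZ93,MY96,BDKS98}. Simulations of particles and of hydrodynamic models then often end in two counterflowing bands \cite{MY96,SMM00,MM04}.

Brey, Ruiz-Montero, and Dom\'{\i}nguez \cite{BRD08} constructed this free shear state from the Navier-Stokes equations, keeping the density modulation to first order. They found a sinusoidal flow, a cooling rate $(L_c/L)^2$ times that of the HCS, and a total energy $(L/L_c)^2$ times the thermal energy. The last relation also follows from the Ginzburg-Landau model of Wakou {\em et al.} \cite{WBE02}. A later study extended the comparison with simulations to stronger inelasticity \cite{RB09}. Soto {\em et al.} \cite{SMM00} had derived amplitude equations for disks near the threshold, and their flow amplitude differs from that of Ref.~\cite{BRD08}. All these theories require small inhomogeneities. Strongly inhomogeneous cooling states are known for a gas {\em at rest} \cite{MFV08,KLM10,Fo14}. In a channel, Meerson {\em et al.} \cite{MFV08} expressed them through elliptic functions of the mass coordinate, a variable that will also be used here. I am not aware of a corresponding theory for the shear state.

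In this paper the restriction to small inhomogeneities is removed. The equations are those of Ref.~\cite{BRD08}, and so is the one assumption on the transport coefficients, namely that no longitudinal density mode becomes unstable before the shear mode. It is proved that the symmetric two-band state exists precisely for $L>L_c$, that it is unique, and that it varies analytically with $L$. Its asymptotic form is derived at both ends of this range. Stability is a separate question and is not addressed.

The plan is as follows. Section \ref{s2} reduces the hydrodynamic equations exactly to two ordinary differential equations. Existence and uniqueness are established in Sec.~\ref{s3}, with the help of some inequalities proved in the Appendix. The limits $L\to L_c$ and $L\to\infty$ are the subject of Sec.~\ref{s4}, and Sec.~\ref{s5} discusses the scope of the results.

\section{Hydrodynamic equations}
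\label{s2}

Consider a dilute gas of smooth inelastic disks ($d=2$) or spheres ($d=3$) of mass $m$, diameter $\sigma$, restitution coefficient $\alpha<1$, and mean number density $n_H$. Let the fields be smooth, depend on position only through $x$, with period $L$, and let the velocity $u(x,t)$ point along the $y$ axis. The continuity equation then makes the density $n(x)$ steady, and the $x$ component of the momentum balance makes the pressure $p=nT$ uniform. The remaining Navier-Stokes equations are \cite{BDKS98,BRD08}
\begin{align}
mn\,\partial_t u&=\partial_x(\eta\,\partial_x u), \label{ns1}\\
\frac d2\, n\,\partial_t T&=\eta(\partial_x u)^2+\partial_x\left[\left(\kappa-\frac{n\mu}{T}\right)\partial_x T\right]-\frac d2\, nT\zeta . \label{ns2}
\end{align}
In terms of the elastic viscosity $\eta_0(T)\propto T^{1/2}$,
\begin{equation}
\eta=\eta^*\eta_0,\qquad
\kappa-\frac{n\mu}{T}=\frac{d(d+2)(\kappa^*-\mu^*)}{2(d-1)m}\,\eta_0,\qquad
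\zeta=\frac{nT\zeta^*}{\eta_0}.
\end{equation}
The starred quantities depend only on $\alpha$ and $d$, with $\eta^*,\zeta^*>0$. As in Ref.~\cite{BRD08}, gradient corrections to $\zeta$ are omitted.

Let $\theta(t)=p/n_H$ be the mean temperature and write $n=n_H/c^2$, so that $T=\theta c^2$. Define
\begin{equation}
\zeta_H=\frac{n_H\theta\zeta^*}{\eta_0(\theta)},\qquad
k_c^2=\frac{mn_H^2\theta\zeta^*}{2\eta^*\eta_0^2(\theta)},\qquad
D=\frac{(d+2)(\kappa^*-\mu^*)}{(d-1)\eta^*}.
\end{equation}
Here $\zeta_H$ is the cooling rate of the HCS, and $L_c=2\pi/k_c$, which is independent of $\theta$, is the critical size for the shear instability. The mass coordinate $z$, with $dz=k_c\,dx/c^2$, has period $4\ell$, where
\begin{equation}
\ell=\frac{\pi L}{2L_c}.
\end{equation}
Primes and angular brackets will denote derivatives and averages with respect to $z$. Since a period has length $L$, $\langle c^2\rangle=1$. Equations (\ref{ns1}) and (\ref{ns2}) become
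\begin{align}
\partial_t u&=\frac{\zeta_H}{2}\left(\frac{u'}{c}\right)', \label{m1}\\
\frac{m\,u'^2}{d\,\theta c^3}&=\frac1c-\frac{Dc''}{c^2}-\lambda,\qquad
\lambda\equiv-\frac{1}{\zeta_H\theta}\frac{d\theta}{dt}. \label{m2}
\end{align}

At each time the periodic function $u$ has a critical point, so the minimum over $z$ of the left side of Eq.~(\ref{m2}) is zero. Hence $\lambda=\min_z(1/c-Dc''/c^2)$, which is independent of time. Then $|u'|/\theta^{1/2}$ is independent of time, and by continuity so is $u'/\theta^{1/2}$. In the frame where the conserved mean velocity $\langle u\rangle$ vanishes,
\begin{equation}
u=(d\,\theta/m)^{1/2}\,w(z).
\end{equation}
Thus every flow of this kind is exactly self-similar, and $\theta$ obeys Haff's law with a cooling rate $\lambda$ times that of the HCS.

Equation (\ref{m1}) now reads $(w'/c)'+\lambda w=0$. If there is shear, this gives $\lambda=\langle w'^2/c\rangle/\langle w^2\rangle>0$. The functions $\psi=w'/c$ and $g=\lambda c>0$ satisfy
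\begin{align}
\psi''+g\psi&=0, \label{e1}\\
Dg''+g(\psi^2+g-1)&=0. \label{e2}
\end{align}
Conversely, any $4\ell$-periodic solution of these equations with $g>0$ yields a solution of Eqs.~(\ref{ns1}) and (\ref{ns2}) through
\begin{equation}
\lambda=\langle g^2\rangle^{1/2},\qquad
\frac{T}{\theta}=\frac{n_H}{n}=\frac{g^2}{\lambda^2},\qquad
w=-\frac{\psi'}{\lambda},\qquad
x=\frac{1}{k_c\lambda^2}\int_0^z g^2 . \label{dict}
\end{equation}
The function $\psi$ is the reduced shear stress, $P_{xy}/p=-(d\eta^*\zeta^*/2)^{1/2}\psi$. For $\psi=0$, Eq.~(\ref{e2}) is the equation solved in Ref.~\cite{MFV08}.

Linearizing Eq.~(\ref{e2}) about the HCS ($\psi=0$, $g=1$) shows that the density mode becomes marginal at $L=D^{1/2}L_c$. The assumption that it does not precede the shear mode is therefore
\begin{equation}
D\ge1, \label{hyp}
\end{equation}
and it is made from now on. In the elastic limit, $D=4$ for disks and $D=5/2$ for spheres. With the coefficients listed in Ref.~\cite{BRD08} and the fourth velocity cumulant neglected, the respective values are
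\[
D=\frac{4(5-\alpha)(5\alpha-1)}{(3+\alpha)(7-3\alpha)},\qquad
D=\frac{10(13-\alpha)(17\alpha-1)}{3(9+7\alpha)(19-3\alpha)}.
\]
Both exceed unity for $\alpha\ge1/2$.

\section{The free shear state}
\label{s3}

A sheared flow will be called a {\em symmetric two-band state} if it has the structure of the approximate solution of Ref.~\cite{BRD08}. That is, for a suitable origin, $n$ is even and $u$ is odd about $x=0$, both are even about $x=L/4$, and $u$ is nondecreasing in between. Nothing is assumed about the size or the shape of the density modulation. Such states correspond, by reflection, to the solutions of Eqs.~(\ref{e1}) and (\ref{e2}) on $[0,\ell]$ with
\begin{equation}
\psi'(0)=g'(0)=0,\qquad \psi(\ell)=g'(\ell)=0,\qquad g>0,\qquad \psi>0\ \text{on}\ [0,\ell). \label{bc}
\end{equation}
The aim of this section is to show that this problem has one solution for $\ell>\pi/2$ and none for $\ell\le\pi/2$. The method is to prove that the linearized problem is never singular and then to continue in $\ell$. This is a standard route to uniqueness (see, e.g., Ref.~\cite{FL13}), and the work lies in the first step.

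Write $\psi_0=\psi(0)$, $g_0=g(0)$, $a=\psi_0^2$, and $\psi=a^{1/2}\chi$. The problem for $(\chi,g)$, with $\chi(0)=1$, makes sense also for $a=0$, and this case will be included. By Eq.~(\ref{e1}), $\chi$ is concave and decreasing, with $\chi'(\ell)<0$. It is convenient to introduce
\begin{equation}
q=-\frac{\chi'}{\chi},\qquad r=-\frac{g'}{g},\qquad U=-\psi\psi'=\psi^2q,\qquad V=\frac{g''}{g}=\frac{1-\psi^2-g}{D},
\end{equation}
which obey
\begin{equation}
q'=q^2+g,\qquad r'=r^2-V,\qquad V'=\frac{2U+gr}{D}. \label{ric}
\end{equation}

\subsection{Shape of the profiles}

From Eq.~(\ref{ric}),
\begin{equation}
r''-2rr'+\frac{gr}{D}=-\frac{2U}{D}. \label{req}
\end{equation}
Let $I$ be a maximal open subinterval of $(0,\ell)$ on which $r\ne0$. Then $r$ vanishes at both ends of $I$. Multiplying Eq.~(\ref{req}) by $r$, integrating, and using $D\ge1$ gives
\begin{equation}
\frac2D\int_I Ur=\int_I\left(r'^2-\frac{gr^2}{D}\right)\ge\int_I(r'^2-gr^2)=\int_I\chi^2\left[\left(\frac r\chi\right)'\right]^2>0 . \label{pic}
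\end{equation}
The last equality is Picone's identity. Its boundary term $r^2\chi'/\chi$ vanishes even at $z=\ell$, where the zero of $\chi$ is simple. The final inequality is strict because $r/\chi$ vanishes at the left end of $I$ but not inside.

If $a=0$, then $U=0$ and no such interval can exist. The only solution in this case is $g=1$, $\chi=\cos z$, $\ell=\pi/2$. If $a>0$, then $U>0$ on $(0,\ell)$, and Eq.~(\ref{pic}) shows that $r\ge0$. At an interior zero of $r$ one would have $r'=0$ and, by Eq.~(\ref{req}), $r''<0$, which is impossible. Therefore $g$ is strictly decreasing and $V$ is strictly increasing. Since $\int_0^\ell Vg=0$, it follows that $V(0)<0<V(\ell)$.

Every solution satisfies the bounds
\begin{equation}
\psi_0^2<3,\qquad \frac{2}{\ell^2}\le g_0\le\frac32,\qquad r\le D^{-1/2}. \label{bounds}
\end{equation}
For the first, $\langle V\rangle=\langle r^2\rangle\ge0$ implies $\langle\psi^2\rangle<1$, while concavity gives $\langle\psi^2\rangle\ge\psi_0^2/3$. The lower bound on $g_0$ follows by integrating Eq.~(\ref{e1}) twice:
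\begin{equation}
1=\int_0^\ell(\ell-z)\,g\chi\,dz . \label{one}
\end{equation}
For the upper bound when $a>0$, multiply Eq.~(\ref{e2}) by $g'$ and integrate. This gives $\int_{g(\ell)}^{g_0}g(g-1)\,dg\le0$, which is impossible if $g_0>3/2$. Finally, $r^2=V<1/D$ at the maximum of $r$.

In particular $\ell>1$ and $g\ge g_0e^{-\ell/\sqrt D}$. The functions $\chi$ and $g$, and their first three derivatives, are bounded when $\ell$ is bounded. A limit of solutions again satisfies the positivity conditions, by the lower bound on $g$ and the concavity of $\chi$. Hence the set of solutions with $a\ge0$ and $\ell$ below any given value is compact.

For $a>0$, three more inequalities hold on $(0,\ell)$. They are proved in the Appendix:
\begin{equation}
(qr)'\ge0,\qquad qq'+(qr)'\ge Qq',\qquad \frac{g\psi_0^2}{\psi^2}\le q', \label{key}
\end{equation}
where $Q=\max(q,r)$.

\subsection{The linearized problem}

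Take a solution with $a>0$, and let $(\delta\psi,\delta g)$ solve the linearized equations and boundary conditions at fixed $\ell$. Put $\delta\psi=\psi f$ and $\delta g=gb$. Since $\delta\psi(\ell)=0$, both $f$ and $b$ are smooth on $[0,\ell]$. They satisfy
\begin{equation}
(\psi^2f')'=-\psi^2gb,\qquad D(g^2b')'=-g^2(gb+2\psi^2f), \label{lin}
\end{equation}
with $f'(0)=b'(0)=b'(\ell)=0$. It will be shown that $f=b=0$.

The following fact is used twice. If $X(0)=X(\ell)=0$ and $X'/\rho$ is nonincreasing on $(0,\ell)$ for some positive weight $\rho$, then $X\ge0$. The reason is that $X'$ can change sign only from positive to negative.

The zeros of $U$ at $0$ and $\ell$ are simple, so there is a smallest constant $M\ge0$ such that
\begin{equation}
|b'|\le MU/D. \label{M}
\end{equation}
Suppose that $M>0$. The first of Eqs.~(\ref{lin}) gives $\int_0^\ell\psi^2gb=0$, so $b$ vanishes somewhere. Integrating Eq.~(\ref{M}) from that point,
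\begin{equation}
|b|\le M\psi_0^2/(2D). \label{bb}
\end{equation}

To bound $f'$, consider $X_\pm=\frac12M\psi^2gr\pm\psi^2f'$, which vanish at both ends. Because $(\psi^2gr)'=-\psi^2g(V+2qr)$,
\begin{equation}
\left(\frac{X_\pm'}{\psi^2g}\right)'=-\frac M2\left[V'+2(qr)'\right]\mp b'\le-\frac{MU}{D}+|b'|\le0,
\end{equation}
where Eqs.~(\ref{ric}) and (\ref{key}) have been used. Hence $X_\pm\ge0$, that is,
\begin{equation}
|f'|\le Mgr/2. \label{fb}
\end{equation}

Next consider $Y_\pm=g^2(MU\pm Db')$, which also vanish at both ends. One has $(g^2U)'=g^2\psi^2(g-q^2-2qr)$. Together with the second of Eqs.~(\ref{lin}), this gives
\begin{equation}
\left(\frac{Y_\pm'}{g^2\psi^2}\right)'=-M\left[gr+2qq'+2(qr)'\right]\mp\left[2f'+\frac{g}{\psi^2}\,b'+\frac{g}{\psi^2}(2q-r)b\right].
\end{equation}
By Eq.~(\ref{key}), the first bracket is at least $gr+2Qq'$. The three terms of the second bracket are bounded in modulus by $Mgr$, $Mgq/D$, and $MQq'/D$, respectively. This follows from Eqs.~(\ref{fb}), (\ref{M}), (\ref{bb}), and (\ref{key}), with $|2q-r|\le2Q$. Since $D\ge1$,
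\begin{equation}
\left(\frac{Y_\pm'}{g^2\psi^2}\right)'\le-MQq'+Mgq\le-Mq(q'-g)=-Mq^3 . \label{Y}
\end{equation}

So $Y_\pm'/(g^2\psi^2)$ is strictly decreasing, which implies $Y_\pm'(0)>0$ and $Y_\pm>0$ on $(0,\ell)$. Near $\ell$, $q\sim1/(\ell-z)$ and $\psi\sim|\psi'(\ell)|(\ell-z)$. Integration of Eq.~(\ref{Y}) then gives $Y_\pm'(\ell)\le-\frac12Mg(\ell)^2\psi'(\ell)^2<0$. Consequently $Y_\pm/(g^2U)=M\pm Db'/U$ is bounded below by a positive constant, contradicting the minimality of $M$.

It follows that $M=0$. Then $b$ is constant, and it is zero because $\int_0^\ell\psi^2gb=0$. The second of Eqs.~(\ref{lin}) now gives $f=0$.

\subsection{Existence and uniqueness}

Regard $\chi(\ell)$ and $g'(\ell)$ as analytic functions of $(a,g_0,\ell)$, obtained by solving the initial value problem from $z=0$. The solutions sought are their common zeros at which the positivity conditions hold, and those conditions persist under small changes. By the preceding subsection, the Jacobian with respect to $(a,g_0)$ is nonzero at every solution with $a>0$. Each such solution therefore lies on a locally unique analytic branch parametrized by $\ell$.

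At the remaining solution, $(a,g_0,\ell)=(0,1,\pi/2)$,
\[
\frac{\partial\chi(\ell)}{\partial\ell}=-1,\qquad
\frac{\partial g'(\ell)}{\partial\ell}=0,\qquad
\frac{\partial g'(\ell)}{\partial g_0}=-\frac{1}{\sqrt D}\sin\frac{\pi}{2\sqrt D}\ne0 .
\]
The nearby solutions thus form a single analytic curve parametrized by $a$. On it $g=1+ag_1+O(a^2)$, where $Dg_1''+g_1+\cos^2z=0$ and $g_1'(0)=g_1'(\pi/2)=0$. Hence
\begin{equation}
g_1=-\frac12+\frac{\cos2z}{8D-2}. \label{g1}
\end{equation}
First order perturbation theory in Eq.~(\ref{e1}) gives
\begin{equation}
\left(\frac{\pi}{2\ell}\right)^2=1+a\,\frac{\langle g_1\cos^2z\rangle}{\langle\cos^2z\rangle}+O(a^2)=1-\frac{a}{2R}+O(a^2),\qquad R=\frac{8D-2}{8D-3}. \label{ella}
\end{equation}
Since $R>0$, the curve leaves the HCS toward larger $\ell$.

Let $N(\ell)$ be the number of solutions with $a>0$. For $\ell\ne\pi/2$ there is no solution with $a=0$, so compactness and the implicit function theorem make $N$ finite and locally constant. As $N=0$ for $\ell\le1$, it vanishes for all $\ell<\pi/2$. It also vanishes at $\ell=\pi/2$, because a solution there could be continued to smaller $\ell$. For $\ell$ slightly above $\pi/2$, compactness then forces every solution to be close to $(0,1,\pi/2)$, and Eq.~(\ref{ella}) gives $N=1$. Hence $N=1$ for all $\ell>\pi/2$.

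This proves the main result. {\em For $D\ge1$, a symmetric two-band state exists if and only if $L>L_c$. It is unique up to translations, a Galilean boost, and the value of $\theta$ at one instant, and it depends analytically on $L$. Its density increases strictly from the center of each shear layer to the center of the adjacent band.}

Some exact properties follow at once. Equations (\ref{e1}) and (\ref{e2}) give $\langle\psi'^2\rangle=\langle g\psi^2\rangle=\langle g\rangle-\langle g^2\rangle$. The ratio $E$ of the total kinetic energy to its thermal part is then
\begin{equation}
E=1+\langle w^2\rangle=\frac{\langle g\rangle}{\langle g^2\rangle}. \label{E}
\end{equation}
Since $g$ is not constant, $\lambda E=\langle g\rangle/\langle g^2\rangle^{1/2}<1$. In particular $\lambda<1$: at every size, the shear state cools more slowly than the HCS. The approximate theory of Ref.~\cite{BRD08} has $\lambda E=1$.

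\section{Dependence on the system size}
\label{s4}

\subsection{Close to the instability}

Let $\epsilon=(L/L_c)^2-1$. By Eq.~(\ref{ella}), $a=2R\epsilon+O(\epsilon^2)$. Write the density as $n/n_H=1-A\cos(4\pi x/L)+O(\epsilon^2)$, and let $\widetilde\omega=(m/2\theta)^{1/2}\max u$. Equations (\ref{dict}) and (\ref{g1}) give, up to terms of order $\epsilon^2$,
\begin{equation}
\lambda=1-R\epsilon,\qquad \widetilde\omega^2=dR\epsilon,\qquad A=\frac{2R\epsilon}{4D-1}. \label{near}
\end{equation}

To this order, the expressions of Ref.~\cite{BRD08} are these with $R$ replaced by 1. The difference comes from the terms of order $Au$ dropped there from the momentum equation. They shift the viscous decay rate by a relative amount of order $\epsilon$, which is the order of the imbalance that fixes the amplitude. In the elastic limit, $R=30/29$ for disks and $R=18/17$ for spheres.

For disks, $1/R$ coincides with the Landau coefficient $C_1$ of Soto {\em et al.} \cite{SMM00}, so the factor $30/29$ is theirs. The present derivation uses no adiabatic elimination and confirms their flow amplitude. It does not bear on their second coefficient, which couples perpendicular shear modes.

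\subsection{Large systems}

Now let $\ell\to\infty$ at fixed $D$. The first step is to identify the width of the shear layers. Put $v^2=-V(0)=(\psi_0^2+g_0-1)/D$, so that $0<v<2$ by Eq.~(\ref{bounds}). Since $g''\ge-v^2g_0$,
\begin{equation}
g_0-g\le g_0v^2z^2/2. \label{gq}
\end{equation}
On $[0,1/2]$ one therefore has $g\ge g_0/2$, and also $\chi\ge1/2$ and $\ell-z\ge\ell/2$. Equation (\ref{one}) then yields $g_0\le16/\ell$. Define
\begin{equation}
\delta=(2g_0\psi_0^2/D)^{1/4}.
\end{equation}
Because $1-g_0<\psi_0^2<3$ and $g_0\ell^2\ge2$, it follows that $\delta\to0$ and $\delta\ell\to\infty$.

Equation (\ref{e1}) implies $\psi_0^2-\psi^2\le g_0\psi_0^2z^2$. Combined with Eq.~(\ref{gq}), this gives
\begin{equation}
0\le V+v^2\le K\delta^4z^2,
\end{equation}
with $K$ independent of $\ell$. If $v/\delta\to\infty$ along some sequence, then $V=-v^2[1+o(1)]$ on $[0,2/v]\subset[0,\ell]$. Sturm comparison would force $g$ to vanish in that interval, since $2>\pi/2$. Hence $v=O(\delta)$, and so $\psi_0\to1$.

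Introduce $\xi=\delta z$, $G_\ell=g/g_0$, and $\Phi_\ell=-V/\delta^2$, and denote $\xi$ derivatives by dots. Then
\begin{equation}
\ddot G_\ell=-\Phi_\ell G_\ell,\qquad
\ddot\Phi_\ell=\frac{2\psi'^2-2g\psi^2+Vg}{2g_0\psi_0^2}=-G_\ell+o(1).
\end{equation}
The error is uniform on bounded intervals of $\xi$, where $\chi\to1$, $V=O(\delta^2)$, and $\psi'^2=O(g_0\delta^2)$. As $\Phi_\ell(0)$ is bounded, every sequence has a subsequence that converges locally, with first derivatives, to a solution of
\begin{equation}
\ddot G=-\Phi G,\qquad \ddot\Phi=-G,\qquad G(0)=1,\qquad \dot G(0)=\dot\Phi(0)=0, \label{lim}
\end{equation}
with $G$ positive and nonincreasing on $[0,\infty)$. For any such solution $\Phi\to-\infty$, so $G$ and $\dot G$ decay at least exponentially.

There is only one such solution. The argument is the Wronskian comparison used for the Schr\"odinger-Newton equation \cite{CSV08}. Suppose there were two, with $\Phi_1(0)>\Phi_2(0)$. The Wronskian $W=G_1\dot G_2-G_2\dot G_1$ obeys $\dot W=(\Phi_1-\Phi_2)G_1G_2$. As long as $\Phi_1>\Phi_2$, it is positive and increasing, so $G_2>G_1$ and $\Phi_1-\Phi_2$ increases. Thus $W$ increases for all $\xi$, contradicting $W\to0$. Consequently the whole family converges, and the limit defines two pure numbers,
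\begin{equation}
I_1=\int_0^\infty G\,d\xi,\qquad I_2=\int_0^\infty G^2\,d\xi .
\end{equation}

The tails are controlled as follows. Wherever $V(z)>0$, the monotonicity of $V$ gives $V(z)\int_z^\ell g\le\int_z^\ell Vg=-g'(z)$. In the new variables,
\[
\int_\xi^{\delta\ell}G_\ell^2\le\int_\xi^{\delta\ell}G_\ell\le\frac{|\dot G_\ell(\xi)|}{|\Phi_\ell(\xi)|}.
\]
The limit of the right side as $\ell\to\infty$ is arbitrarily small for large $\xi$. Therefore $\int_0^\ell g\sim g_0I_1/\delta$ and $\int_0^\ell g^2\sim g_0^2I_2/\delta$, and Eq.~(\ref{one}) becomes $\ell g_0I_1/\delta\to1$. Since $g_0\sim D\delta^4/2$,
\begin{equation}
\delta\sim\left(\frac{2}{DI_1\ell}\right)^{1/3},\qquad \langle g\rangle\sim\frac1{\ell^2},\qquad |\psi'(\ell)|=\int_0^\ell g\psi\sim\frac1\ell . \label{sc}
\end{equation}
Substitution into Eqs.~(\ref{dict}) and (\ref{E}) gives the large size laws
\begin{equation}
\lambda\sim C\left(\frac{\pi L}{2L_c}\right)^{-5/3},\qquad
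E\sim\frac{2\widetilde\omega^2}{d}\sim\frac1{C^2}\left(\frac{\pi L}{2L_c}\right)^{4/3},\qquad
C=\left(\frac2D\right)^{1/6}\frac{I_2^{1/2}}{I_1^{7/6}} . \label{large}
\end{equation}
The profiles approach a shape that is independent of $\alpha$ and $d$:
\begin{equation}
\frac{4x}{L}\to\frac1{I_2}\int_0^\xi G^2,\qquad
\frac{T}{T_{\max}}\to G^2(\xi),\qquad
\frac{u}{u_{\max}}\to\frac1{I_1}\int_0^\xi G .
\end{equation}
An interval $|x|\le\beta L/4$ with fixed $\beta<1$ corresponds to bounded $\xi$, so it contains a fraction $O(\ell^{-2/3})$ of the particles. Almost all the mass is in two thin bands sliding in opposite directions.

It remains to find the density of these bands. Let $\tau=z/\ell$. Concavity gives $\psi_0(1-\tau)\le\psi\le|\psi'(\ell)|\,\ell(1-\tau)$. By Eq.~(\ref{sc}), $\psi\to1-\tau$ and $V\to V_\infty=\tau(2-\tau)/D$, uniformly in $\tau$. Equation (\ref{tanh}) of the Appendix implies $\liminf r\ge V_\infty^{1/2}$ for $0<\tau<1$. On the other hand, $\langle r^2\rangle=\langle V\rangle\to\langle V_\infty\rangle$. Expanding the square and applying Fatou's lemma to the cross term shows that $\langle(r-V_\infty^{1/2})^2\rangle\to0$. Hence $\langle r\rangle\to\pi/(4\sqrt D)$, and
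\begin{equation}
\ln\frac{n_{\max}}{n_{\min}}=2\ell\langle r\rangle\sim\frac{\pi^2}{4\sqrt D}\,\frac{L}{L_c}. \label{contrast}
\end{equation}

\section{Summary and discussion}
\label{s5}

The free shear state has been shown to be an exact solution of the granular Navier-Stokes equations at every supercritical size, and the only two-band solution with its symmetry. Within this class there is no subcritical branch, no turning point, and no largest size. Replacing $L$ by $L/j$ shows that the corresponding state with $2j$ bands exists precisely for $L>jL_c$. Since the stress and the heat flux vanish at $x=\pm L/4$, the same solution describes a channel of width $L/2$ between elastic walls.

Far from the threshold, the state differs qualitatively from the extrapolation of the earlier theories. The cooling rate is larger than $(L_c/L)^2$ by a factor growing as $L^{1/3}$, although just above $L_c$ it is slightly smaller. The weak density modulation turns continuously into strong clustering, as Eq.~(\ref{contrast}) shows.

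The large density contrast does not by itself invalidate the gradient expansion. By Eq.~(\ref{bounds}), $|P_{xy}|/p<(3d\eta^*\zeta^*/2)^{1/2}$ for all $L$. Likewise, $|\partial_x\ln T|=2|r|k_cn/n_H$ shows that the relative change of $T$ over a local mean free path is $O(\zeta^{*1/2})$, uniformly in $L$. Both quantities are small for nearly elastic particles. The dilute gas equations do require $n_{\max}\sigma^d\ll1$, which limits $L/L_c$ to values of order $\ln(1/n_H\sigma^d)$.

Two questions are left open. Two-band states without the reflection symmetries have not been excluded. Also, the argument of Sec.~\ref{s3} rules out only symmetric stationary bifurcations, and it does not prove dynamical stability. Indeed, the simulations of Ref.~\cite{BRD08} indicate that other modes take over in a square box for $L/L_c$ above about $1.7$. A periodic box that is short in the directions transverse to $x$, where modes varying in those directions are strongly damped, would be the natural setting for a test of Eqs.~(\ref{large}) and (\ref{contrast}).

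\appendix

\section{Bounds on the logarithmic derivatives}
\label{ap1}

Here the inequalities (\ref{key}) are derived. Fix $z\in(0,\ell)$ and put $s=\ell-z$. Recall that $g$ is decreasing and $V$ is increasing. It is first shown that
\begin{equation}
q\le\frac1s,\qquad q'\ge\frac1{s^2},\qquad r'\ge-\min\left(\frac1{s^2},\frac rs\right). \label{three}
\end{equation}

The first bound expresses the concavity of $\psi$, since $0=\psi(\ell)\le\psi+s\psi'$.

For the second, let $\gamma^2=g(z)$. If $\gamma s\ge\pi/2$, then $q'\ge\gamma^2>1/s^2$. Otherwise take $h(z_1)=\sin\gamma(\ell-z_1)$ on $[z,\ell]$. There $(\psi'h-\psi h')'=(\gamma^2-g)\psi h\ge0$, and $\psi'h-\psi h'$ vanishes at $\ell$. Thus $q\ge\gamma\cot\gamma s>0$, and
\[
q'=q^2+\gamma^2\ge\frac{\gamma^2}{\sin^2\gamma s}\ge\frac1{s^2}.
\]

The third bound is immediate if $V(z)\le0$, because then $r'=r^2-V\ge0$. If $V(z)=\gamma^2>0$, take $h(z_1)=\cosh\gamma(\ell-z_1)$. On $[z,\ell]$ one has $(g'h-gh')'=(V-\gamma^2)gh\ge0$, and $g'h-gh'$ vanishes at $\ell$. Therefore
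\begin{equation}
r\ge\gamma\tanh\gamma s,\qquad \gamma=V(z)^{1/2}, \label{tanh}
\end{equation}
and $-r'=\gamma^2-r^2\le\gamma^2/\cosh^2\gamma s$. This is at most $1/s^2$ because $\gamma s\le\cosh\gamma s$. It is at most $r/s$ because of Eq.~(\ref{tanh}) and $\gamma s\le\sinh\gamma s\cosh\gamma s$.

From Eq.~(\ref{three}),
\[
(qr)'=q'r+qr'\ge\frac{r}{s^2}-\frac{qr}{s}\ge0,
\]
which is the first of the inequalities (\ref{key}). It implies $qq'+(qr)'\ge qq'$. Equation (\ref{three}) also gives $q'+r'\ge0$, so that
\[
qq'+(qr)'=rq'+q(q'+r')\ge rq'.
\]
These two bounds together are the second inequality. Finally, Eq.~(\ref{e1}) and the monotonicity of $g$ yield
\[
\psi'^2=2\int_0^z gU\ge g(z)(\psi_0^2-\psi^2).
\]
Dividing by $\psi^2$ and using $q'=q^2+g$ gives the third.

\end{document}
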